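\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{One-third subharmonic resonance in nonlinear oscillators: universality and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-third subharmonic resonance has been proposed as a universal source of large fluctuations in climate and solar activity, because simple models of these systems reduce to the Duffing equation. We prove that the resonance does not depend on this reduction. Every nonlinear oscillator with an odd $C^1$ restoring force and a nondegenerate equilibrium has a stable one-third subharmonic at weak damping, with a forcing threshold proportional to the damping. No genericity, analyticity or weakness of the nonlinearity is assumed. For hardening and softening forces this resonance exists at every amplitude, and its threshold there is strictly the lowest among the subharmonics. No other order is universal: for each of them we construct an analytic symmetric oscillator in which it has no such threshold. Without symmetry, every nonlinear oscillator has a one-half or a one-third resonance. An extension to many coupled degrees of freedom is also given.
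\end{abstract}

\section{Introduction}

Conceptual models of large natural systems often take the form of a single forced oscillator. For instance, the noise-free recharge model of the tropical Pacific \cite{jin},\cite{wl} is the Duffing equation
$$
\ddot x+\gamma\dot x+\omega_0^2x+\beta x^3=F\sin\omega t . \eqno{(1)}
$$
For small $\beta$ and $\omega\approx3\omega_0$ it can oscillate at the frequency $\omega/3$ \cite{hay},\cite{nm}. Bershadskii \cite{ber} noted that sea-ice and solar dynamo models also lead to equations of Duffing type. He attributed spectral features of temperature, ice-core and sunspot records to the one-third resonance, and asked whether the mechanism is universal.

The cubic term in such models is a truncation of a poorly known law. A claim of universality therefore concerns the equation
$$
\ddot x+\gamma\dot x+g(x)=F\sin\omega t \eqno{(2)}
$$
with unknown $g$. The existing theory of Eq.~(2) at weak damping is conditional. The Melnikov method \cite{ht},\cite{gh} gives a stable subharmonic provided that a Fourier coefficient of the free motion and the derivative of its frequency are both nonzero. These conditions have to be checked model by model, as do their counterparts for many degrees of freedom \cite{ch1},\cite{ch2}. Refs.~\cite{gbd},\cite{cg} treat the case where the first-order term vanishes, by going to higher orders at a damping much smaller than the forcing. The question left open is for which orders these conditions can fail at all amplitudes. To our knowledge it has not been answered. (Isolated zeros of a harmonic in a forced response, a different problem, are studied in Ref.~\cite{sar}.)

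Let $g$ be $C^1$ on an open interval containing $0$, with $g'(0)>0$ and $xg(x)>0$ for $x\ne0$. Put $V(x)=\int_0^xg$. The free oscillation ($\gamma=F=0$) of energy $E=a^2/2$, started from its right turning point, is
$$
x_a(t)=\sum_{k\ge0}b_k(a)\cos k\Omega(a)t . \eqno{(3)}
$$
We consider only those $a>0$ for which both turning points lie in the interval.

Define the {\it threshold} $R_n(a)$ as the infimum of the numbers $\rho\ge0$ with the following property. Along some sequence of parameters with $\gamma\to0^+$, $F/\gamma\to\rho$ and $\omega\to n\Omega(a)$, Eq.~(2) has $2\pi n/\omega$-periodic solutions whose initial data converge to a point of the free orbit $x_a$. If there is no such $\rho$, put $R_n(a)=\infty$. Thus $R_n(a)<\infty$ means that a force comparable to the friction can sustain $x_a$ as a $1/n$ subharmonic. We prove the following statements.

\medskip
{\bf A. Universality.} {\it Suppose that $g$ is not linear on the range of $x_{a_0}$. If $g$ is odd, there is an open interval of values $a<a_0$ on which $R_3(a)<\infty$ and $\Omega'(a)\ne0$. For every such $a$, every $\rho>R_3(a)$ and all small $\gamma>0$, Eq.~(2) with $\omega=3\Omega(a)$ and $F=\rho\gamma$ has an exponentially stable solution of least period $6\pi/\omega$. If $g$ is not assumed odd, at least one of $R_2$, $R_3$ is finite on an open interval of values $a<a_0$.}

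\medskip
{\bf B. Lowest threshold.} {\it Let $g$ be odd, and let $g(x)/x$ be monotone and nonconstant for $0<x\le x_a(0)$. Then $\Omega'(a)\ne0$ and
$$
R_3(a)<R_n(a)\qquad\mbox{for all } n\ge2,\ n\ne3 . \eqno{(4)}
$$
For each odd $n\ge5$ the ratio $R_3/R_n$ can be arbitrarily close to $1$.}

\medskip
{\bf C. Uniqueness.} {\it Let $n\ge5$ be odd, and let $P$ be any odd polynomial of degree at most $n-2$ with $P'(0)>0$. There is an odd analytic force $g(x)=P(x)+O(x^n)$ on a neighbourhood of $0$ for which $R_n\equiv\infty$. For every even $n\ge4$ there is a nonlinear analytic force on a neighbourhood of $0$ for which $R_3\equiv R_n\equiv\infty$.}

\medskip
Even orders are absent when $g$ is odd. Hence one-third is the only subharmonic order shared by all symmetric nonlinear oscillators. Without symmetry no single order is universal, and $\{2,3\}$ is the only pair of opposite parity of which one member is always present.

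For analytic $g$, statement A can be read off from the first nonlinear Taylor coefficient. A $C^1$ force has no such coefficient, and it may switch between hardening and softening infinitely often, so the proof needs an estimate of another kind. The closest classical fact is that an even potential with constant period is harmonic (\cite{ll}, \S12). A similar pair of resonances, $1/2$ and $1/3$, appears in rigidity theorems for deformations of the circular billiard \cite{kz},\cite{kk}.

\section{Energy balance and the threshold}

We first show that
$$
R_n(a)=\frac{\Omega\sum_kk^2b_k^2}{n|b_n|}, \eqno{(5)}
$$
and that a stable subharmonic exists above the threshold if $\Omega'(a)\ne0$. This is the classical Melnikov argument \cite{ht},\cite{gh}. We include it because $g$ is only $C^1$.

Use the coordinates $(E,\theta)$, where $\theta$ is the phase $\Omega t$ in Eq.~(3), and put $F=\rho\gamma$. The map over the time $T=2\pi n/\omega$ is
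$$
(E,\theta)\mapsto(E+\gamma W,\ \theta+2\pi+\Delta),\qquad
W=\int_0^T\dot x\,(\rho\sin\omega t-\dot x)\,dt .
$$
Both $W$ and $\Delta$ are $C^1$ in $(E,\theta,\gamma,\rho,\omega)$. At $\gamma=0$ we have $\Delta=2\pi(n\Omega/\omega-1)$. If also $\omega=n\Omega$, Eq.~(3) gives
$$
W=-\pi\Big(\rho\,nb_n\cos n\theta+\Omega\sum_kk^2b_k^2\Big). \eqno{(6)}
$$
A periodic solution with $\gamma>0$ has $W=0$. Passing to the limit shows that $R_n$ is at least the right-hand side of Eq.~(5).

For any larger $\rho$, the function (6) has simple zeros in $\theta$, with slopes of both signs. At such a zero $\Delta_\theta=0$ and $\Delta_\omega\ne0$. The implicit function theorem then solves $W=\Delta=0$ for $(\theta,\omega)$ at fixed $E$ and small $\gamma$. This proves Eq.~(5).

If $\Omega'\ne0$, then $\Delta_E\ne0$, and we can instead solve for $(E,\theta)$ at fixed $\omega=n\Omega(a)$. The Jacobian matrix $\Pi$ at the fixed point satisfies
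$$
\det\Pi=e^{-\gamma T},\qquad {\rm tr}\,\Pi=2+o(1),\qquad
\det(\Pi-I)=\gamma\,(-W_\theta\Delta_E+o(1)). \eqno{(7)}
$$
Choose the zero with $W_\theta\Delta_E<0$. The characteristic polynomial of $\Pi$ is then positive at $\pm1$, and its constant term lies in $(0,1)$. Hence both multipliers lie inside the unit circle. Every period of the solution is a multiple of $2\pi/\omega$, and the solution is close to a translate of $x_a$. Its least period is therefore $T$.

\section{Harmonics of the free oscillations}

We use the standard variable of the inverse problem for the period (see, for instance, Ref.~\cite{tre}). Put $y={\rm sgn}(x)\sqrt{2V(x)}$, let $x=X(y)$ be the inverse function, and define
$$
w(y)=X'(y)=\frac{y}{g(X(y))},\qquad h(y)=yw'(y)=w-g'(X)\,w^3 .
$$
Both functions extend continuously to $y=0$, with $w(0)=g'(0)^{-1/2}$ and $h(0)=0$. The force is linear on the range of $x_a$ exactly when $w$ is constant on $[-a,a]$.

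On the free orbit write $y=a\cos u$, $\dot x=-a\sin u$. Then $dt=w(a\cos u)\,du$. Set
$$
\hat w_j(a)=\frac1\pi\int_0^\pi w(a\cos u)\cos ju\,du,\qquad m=\hat w_0=\frac1\Omega,
$$
$$
\chi(a,u)=\int_0^u\big(w(a\cos v)-m\big)\,dv ,
$$
so that $\theta=u+\chi/m$. Two integrations by parts, using $dx/d\theta=-ma\sin u$, give the exact formula
$$
G_n(a):=\frac{n^2b_n}{a}=\frac{2m}{\pi}\int_0^\pi\cos\Big(nu+\frac{n\chi}{m}\Big)\cos u\,du . \eqno{(8)}
$$
For $n\ge2$ write $G_n=L_n+Q_n$, where $L_n$ is the term linear in $\chi$. Since $\int_0^\pi\chi\sin ju\,du=\pi\hat w_j/j$,
$$
L_n=-\frac{2n}{\pi}\int_0^\pi\chi\sin nu\cos u\,du
=-n\Big(\frac{\hat w_{n-1}}{n-1}+\frac{\hat w_{n+1}}{n+1}\Big). \eqno{(9)}
$$
The remainder is
$$
Q_n=\frac{2m}{\pi}\int_0^\pi\Phi\Big(u,\frac\chi m\Big)\cos u\,du,\qquad
|\Phi(u,s)|\le\frac{n^2s^2}2,\quad|\partial_s\Phi(u,s)|\le n^2|s| , \eqno{(10)}
$$
where $\Phi(u,s)=\cos(nu+ns)-\cos nu+ns\sin nu$.

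The two lowest harmonics obey special identities. Put
$$
D=a\frac{d}{da}+4,\qquad \sigma(a)=\frac1\pi\int_0^\pi w(a\cos u)\cos^3u\,du .
$$
Then
$$
L_2=-\frac83\,\sigma,\qquad DL_3=-\frac94\,a\,m'(a). \eqno{(11)}
$$
The first identity follows from $4\cos^3u=3\cos u+\cos3u$. For the second, let $U=\sin u\cos u\,(1+2\cos^2u)$. One checks that $U'=2\cos2u+\cos4u$ and $U'-3=-4U\tan u$. For $w$ and $h$ evaluated at $a\cos u$ we have $a\partial_aw=h$ and $\partial_uw=-h\tan u$. Therefore
$$
D(2\hat w_2+\hat w_4)-3am'=\frac1\pi\int_0^\pi\big[(U'-3)h+4U'w\big]du
=\frac4\pi\int_0^\pi\partial_u(Uw)\,du=0 .
$$
Since $L_3=-\frac34(2\hat w_2+\hat w_4)$, this proves Eq.~(11). The second identity links the third harmonic, which gives existence of the resonance, to the frequency shift, which gives its stability.

\section{Universality of the one-third resonance}

We must show that the remainders $Q_n$ cannot cancel the terms in Eq.~(11). Measure the nonlinearity by
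$$
M(a)=\max_{0\le s\le a}\ \max\big\{|s\,m'(s)|,\ |D\sigma(s)|\big\}.
$$
This function is continuous and nondecreasing, and $M(0)=0$. From $(s^4\sigma)'=s^3D\sigma$ we get $|\sigma(s)|\le M(a)/4$ and $|s\sigma'(s)|\le2M(a)$ for $s\le a$. The main estimate is
$$
|\chi(a,u)|+|a\,\partial_a\chi(a,u)|\le C\,M(a),\qquad 0\le u\le\pi, \eqno{(12)}
$$
with an absolute constant $C$.

Its proof uses the mean value theorem of M.~Riesz for Abel integrals \cite{rie}, in the following form. For continuous $f$ let ${\cal A}f(s)=\frac2\pi\int_0^{\pi/2}f(s\sin v)\,dv$. Then
$$
\Big|\int_0^\xi f(a\sin v)\,dv\Big|\le\xi\max_{0\le s\le a\sin\xi}|{\cal A}f(s)|,
\qquad0\le\xi\le\frac\pi2 . \eqno{(13)}
$$
To check this, let $r=a\sin\xi<a$ and
$$
\kappa(s)=\frac{s\sqrt{a^2-r^2}}{(a^2-s^2)\sqrt{r^2-s^2}}\ge0 .
$$
Integration in the variable $s^2$ gives $\frac2\pi\int_y^r\kappa(s)(s^2-y^2)^{-1/2}ds=(a^2-y^2)^{-1/2}$. By Fubini's theorem, the integral in Eq.~(13) equals $\int_0^r\kappa\,{\cal A}f\,ds$. Taking $f=1$ shows that $\int_0^r\kappa\,ds=\xi$, and Eq.~(13) follows.

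Split $w=w_e+w_o$ and $h=h_e+h_o$ into even and odd parts. Then
$$
m={\cal A}w_e,\qquad am'={\cal A}h_e,\qquad a^3\sigma={\cal A}[y^3w_o],\qquad a^4\sigma'={\cal A}[y^3h_o].
$$
The functions $\chi$ and $a\partial_a\chi$ are the integrals of $w(a\sin v)-m$ and $h(a\sin v)-am'$ over $\pi/2-u\le v\le\pi/2$. Write $M=M(a)$. It suffices to bound $|\int_0^\xi f(a\sin v)\,dv|$ by a multiple of $M$, for $0\le\xi\le\pi/2$ and for the four functions $f=h_e,\ w_e-m,\ w_o,\ h_o$.

For $h_e$, Eq.~(13) shows that $H(\xi)=\int_0^\xi h_e(a\sin v)\,dv$ satisfies $|H(\xi)|\le M\xi$.

For $w_e-m$, use $\partial_\xi w_e(a\sin\xi)=H'(\xi)\cot\xi$ and integrate by parts:
$$
|w_e(a)-w_e(a\sin\xi)|=\Big|-H(\xi)\cot\xi+\int_\xi^{\pi/2}\frac{H(v)}{\sin^2v}\,dv\Big|
\le M\,(2\xi\cot\xi-\ln\sin\xi).
$$
The last factor is integrable on $(0,\pi/2)$. Since $m$ is the average of $w_e(a\sin\xi)$, replacing $w_e(a)$ by $m$ at most doubles the integral of the left-hand side.

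For $f=w_o$ or $f=h_o$, put $J(\xi)=\int_0^\xi f(a\sin v)\sin^3v\,dv$. Eq.~(13), applied to $y^3f$, gives $|J(\xi)|\le2M\xi\sin^3\xi$. Hence
$$
\Big|\int_0^\xi f(a\sin v)\,dv\Big|=\Big|\frac{J(\xi)}{\sin^3\xi}+3\int_0^\xi\frac{J(v)\cos v}{\sin^4v}\,dv\Big|\le8M\xi .
$$
This proves Eq.~(12).

On $[0,a_0]$ the function $m$ is bounded above and away from zero, and $|am'|\le M$. Eqs.~(10) and (12) therefore give $|Q_n|+|aQ_n'|=O(M^2)$ for $n=2,3$. With Eq.~(11) we obtain, uniformly on $(0,a_0]$,
$$
DG_2=-\frac83D\sigma+O(M^2),\qquad DG_3=-\frac94am'+O(M^2). \eqno{(14)}
$$

We can now prove statement A. If $M(a_0)=0$, Eq.~(12) makes $w$ constant on $[-a_0,a_0]$, which is excluded. Let $a_*<a_0$ be the largest zero of $M$. Take $a_1\in(a_*,a_0)$ so close to $a_*$ that the errors in Eq.~(14) are at most $M$ on $(0,a_1]$. The maximum defining $M(a_1)$ is attained at some $s\in(a_*,a_1]$, and $M(s)=M(a_1)>0$.

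If $|sm'(s)|=M(s)$, then $\Omega'(s)\ne0$, and $DG_3(s)\ne0$ by Eq.~(14). Thus $G_3$ does not vanish identically in any neighbourhood of $s$. Both $b_3$ and $\Omega'$ are then nonzero on some open interval near $s$. Otherwise $|D\sigma(s)|=M(s)$, and in the same way $b_2\ne0$ on an open interval. For odd $g$ we have $\sigma\equiv0$, so only the first case occurs. Together with Section~2, this proves statement A.

In particular, {\it an oscillator whose free motions contain neither a second nor a third harmonic is linear.}

\section{Hardening and softening oscillators}

We turn to statement B. Let $q(x)=g(x)/x$ and $x_+=x_a(0)$. The period is
$$
\frac{2\pi}\Omega=4\int_0^1\Big(2\int_s^1v\,q(x_+v)\,dv\Big)^{-1/2}ds . \eqno{(15)}
$$
The derivative of the inner integral with respect to $x_+$ is $\int_s^1v^2q'(x_+v)\,dv$. It does not change sign, and it is nonzero for small $s$. It is also $O(1-s)$, which permits differentiation under the outer integral. Hence $\Omega'(a)\ne0$.

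Even harmonics vanish by symmetry. By Eq.~(5), it remains to show that
$$
n|b_n|<3|b_3|\qquad\mbox{for odd } n\ge5 . \eqno{(16)}
$$
Measure the phase $\varphi$ from an upward crossing of zero, and write the motion as $z(\varphi)=\sum c_n\sin n\varphi$, where $|c_n|=|b_n|$. On $[0,\pi/2]$ the function $z$ increases and satisfies $z''+pz=0$, where $p=q(z)/\Omega^2$ is positive, monotone and nonconstant.

The ratio $z/\sin\varphi$ is monotone in the same direction as $p$. Indeed, its derivative is $B/\sin^2\varphi$ with $B=z'\sin\varphi-z\cos\varphi$, and
$$
B(0)=B(\pi/2)=0,\qquad B'=(1-p)\,z\sin\varphi .
$$
If $p$ is nondecreasing, $B'$ is first nonnegative and then nonpositive, so $B\ge0$. If $p$ is nonincreasing, then $B\le0$. It follows that $f=pz/\sin\varphi$ is continuous, monotone and nonconstant on $[0,\pi/2]$.

For odd $n\ge3$ define
$$
S_n(\varphi)=\int_0^\varphi\sin v\sin nv\,dv=\frac{\sin n\varphi\cos\varphi-n\cos n\varphi\sin\varphi}{n^2-1}.
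$$
This function vanishes at $0$ and $\pi/2$, and $S_3=\sin^3\varphi\cos\varphi$. The equation of motion and an integration by parts give
$$
n^2c_n=\frac4\pi\int_0^{\pi/2}pz\sin n\varphi\,d\varphi=-\frac4\pi\int_0^{\pi/2}S_n\,df . \eqno{(17)}
$$

We compare $S_n$ with $S_3$ by Sonin's method, as used for Jacobi polynomials (\cite{sz}, \S7.31--7.32). Direct differentiation shows that $S_n''-2\cot\varphi\,S_n'+(n^2-1)S_n=0$. For $n\ge5$ the quotient $Y=S_n/S_3$ therefore satisfies
$$
Y''+(4\cot\varphi-2\tan\varphi)\,Y'+(n^2-9)\,Y=0 .
$$
It is analytic, nonconstant and even about both endpoints, with $Y(0)=n/3$ and $|Y(\pi/2)|=1$. Moreover,
$$
\Big(Y^2+\frac{Y'^2}{n^2-9}\Big)'=-\frac{2(4\cot\varphi-2\tan\varphi)}{n^2-9}\,Y'^2 .
$$
The expression in brackets first strictly decreases and then strictly increases, and its endpoint values are $n^2/9$ and $1$. Thus $|S_n|<\frac n3S_3$ on $(0,\pi/2)$. The measure $df$ is nonzero, has one sign and has no atoms. Eq.~(17) now gives $n^2|c_n|<3n|c_3|$, which is Eq.~(16).

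For sharpness take the pendulum, $g=\sin x$. Its velocity is a multiple of the Jacobi function cn. Hence for odd $n$ the numbers $n|b_n|$ are proportional to $1/\cosh(n\pi{\bf K}'/2{\bf K})$, where ${\bf K},{\bf K}'$ are the complete elliptic integrals. At the separatrix ${\bf K}'/{\bf K}\to0$, so $R_3/R_n\to1$. This completes the proof of statement B.

\section{Oscillators with a missing subharmonic}

We now prove statement C. Normalize $g'(0)=1$ and seek $w=1+\sum_{k\ge1}w_ky^k$. The monomial $y^k$ contributes $\mu_{k,j}a^k$ to $\hat w_j$, where
$$
\mu_{k,j}=2^{-k}\binom{k}{(k-j)/2}
$$
if $k-j$ is even and nonnegative, and $\mu_{k,j}=0$ otherwise. Let $I_n=\{n-1,n+1,n+3,\dots\}$. Eq.~(9) becomes
$$
L_n=-\sum_{k\in I_n}\lambda_{n,k}w_ka^k,\qquad
\lambda_{n,k}=n\Big(\frac{\mu_{k,n-1}}{n-1}+\frac{\mu_{k,n+1}}{n+1}\Big)>0 . \eqno{(18)}
$$
By Stirling's formula, for fixed $n$ the numbers $k^{1/2}\lambda_{n,k}$, $k\in I_n$, lie between two positive constants. The powers $k<n-1$ do not appear in Eq.~(18). A similar polynomial null space is familiar from Cormack's integral equation in tomography \cite{cor}. We show that it survives in the nonlinear problem.

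Give the sequences $(w_k)$ the norm $\sum k^{-1/2}|w_k|$. Let ${\cal B}$ be the Banach algebra of series $\sum_{k\ge0}f_k(u)a^k$ with norm $\sum\max|f_k|$, in which each $f_k$ is a combination of the functions $e^{iju}$ with $|j|\le k$ and $j\equiv k\pmod 2$. Since $\int_0^\pi|\cos u|^kdu=O(k^{-1/2})$, the quantities $m-1$ and $\chi$ are bounded linear functions of $(w_k)$ with values in ${\cal B}$. Hence $m\exp(in\chi/m)$ is an analytic ${\cal B}$-valued function of $(w_k)$ near zero.

The integrand in Eq.~(8) is even in $u$, so we may integrate over the full circle. Only the terms with $|j|=n\pm1$ remain. Thus $G_n$ contains only the powers $a^k$ with $k\in I_n$, and it defines an analytic map into $\ell^1(I_n)$. Its derivative at zero is given by Eq.~(18). Restricted to the variables $w_k$, $k\in I_n$, this derivative is an isomorphism.

By the implicit function theorem, $G_n\equiv0$ can be solved for these variables, whatever small values are prescribed for the others. If $n$ and $n'$ have opposite parity, $I_n$ and $I_{n'}$ are disjoint, and $G_n\equiv G_{n'}\equiv0$ can be solved in the same way. The resulting $w$ is analytic for $|y|<1$ and positive near $0$. It defines an analytic force by $X=\int_0^yw$ and $g(X(y))=y/w(y)$.

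For odd $n\ge5$, set $w_k=0$ for all odd $k$, so that $g$ is odd. The free coefficients $w_2,w_4,\dots,w_{n-3}$ determine, and are determined by, the Taylor polynomial of $g$ of degree $n-2$. Their smallness is no restriction: replacing $g(x)$ by $g(\varepsilon x)/\varepsilon$ multiplies $w_k$ by $\varepsilon^k$ and preserves the property $b_n\equiv0$. For even $n\ge4$, solve $G_3\equiv G_n\equiv0$ with a small prescribed $w_1\ne0$, which makes $g$ nonlinear. Eq.~(5) now gives statement C.

For example, if $g=x+\beta x^3+\delta x^5+\dots$, balancing harmonics gives $b_3=\beta a^3/32+O(a^5)$ and $24b_5=(3\beta^2/128+\delta/16)a^5+O(a^7)$. The oscillator without a one-fifth resonance therefore begins as
$$
g(x)=x+\beta x^3-\tfrac38\beta^2x^5+\dots
$$
It has the same cubic truncation as the Duffing oscillator.

\section{Many degrees of freedom}

Ref.~\cite{ber} pictures a natural system as many loosely coupled oscillators with different frequencies, and suggests that they can synchronize at $\omega/3$. We therefore consider
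$$
\ddot x+\gamma\dot x+\nabla V(x)=F\,d\sin\omega t,\qquad x,d\in\mathbb R^N . \eqno{(19)}
$$
Let $V$ be even and analytic. Let its Hessian $K$ at the origin have positive eigenvalues $\omega_1^2,\dots,\omega_N^2$, listed in any order, and let $e$ be a unit eigenvector for $\omega_1^2$. Assume that $\omega_j/\omega_1$ is not an integer for $j\ge2$. Thresholds are defined as before, along the Lyapunov family of free oscillations $x_a=ae\cos\Omega t+O(a^3)$.

\medskip
{\bf D.} {\it If $\nabla V(se)\equiv\omega_1^2se$, this family has no subharmonic resonance of any order. Otherwise write $\nabla V(se)=\omega_1^2se+s^kv+O(s^{k+2})$, with $v\ne0$ and odd $k\ge3$. For every $d$ outside the hyperplane $d\cdot(9\omega_1^2-K)^{-1}v=0$, we have $R_3(a)<\infty$ for all small $a>0$. If also $e\cdot v\ne0$ and the numbers $\exp(\pm2\pi i\omega_j/\omega_1)$, $j\ge2$, are distinct, there is an exponentially stable one-third subharmonic for $F=\rho\gamma$, $\rho>R_3(a)$ and small $\gamma>0$.}

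\medskip
To prove this, put $x=a(e\cos\theta+\eta(\theta))$, where $\theta=\Omega t$ and $\eta$ is a series in the odd cosines without a term along $e\cos\theta$. The free equation is
$$
\Omega^2\eta''+K\eta+(\omega_1^2-\Omega^2)\,e\cos\theta+a^{-1}\big(\nabla V(x)-Kx\big)=0 .
$$
At $a=0$, $\eta=0$, $\Omega=\omega_1$, its linearization in $(\eta,\Omega^2)$ is invertible by the nonresonance assumption. The implicit function theorem gives a unique analytic family. In the first case $\eta=0$, so all higher harmonics vanish and the energy balance cannot hold for $n\ge2$. In the second case the last term equals $a^{k-1}v\cos^k\theta+O(a^{k+1})$, and
$$
b_3=2\mu_{k,3}\,a^k(9\omega_1^2-K)^{-1}v+O(a^{k+2}),
$$
$$
\Omega^2=\omega_1^2+2\mu_{k,1}(e\cdot v)\,a^{k-1}+O(a^{k+1}).
$$
Thus $d\cdot b_3\ne0$ for small $a$, and $\Omega'\ne0$ if $e\cdot v\ne0$.

The remaining step is a special case of the method of Refs.~\cite{ch1},\cite{ch2}. Add to $(E,\theta)$ transverse coordinates $\zeta$ that vanish on the family, and let $Z$ be their increment over the time $T$. At $\gamma=0$ we have $Z=0$ on the family for every $\omega$. The matrix $Z_\zeta$ is invertible, because the transverse multipliers are close to $\exp(\pm2\pi i\omega_j/\omega_1)$. Eq.~(6) holds with $d\cdot b_3$ and $|b_k|^2$ in place of $b_3$ and $b_k^2$. The Jacobian of $(W,\Delta,Z)$ is block triangular, so existence follows as in Section~2.

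For stability, note that $e^{\gamma T/2}\Pi$ is symplectic. Its spectrum is invariant under $\lambda\mapsto1/\bar\lambda$, so its simple transverse eigenvalues stay on the unit circle. The transverse multipliers of $\Pi$ therefore have modulus $e^{-\gamma T/2}$. We also have $\det\Pi=e^{-N\gamma T}$ and $\det(\Pi-I)=\gamma(-W_\theta\Delta_E\det Z_\zeta+o(1))$. Dividing out the transverse factors shows that the two remaining multipliers obey Eq.~(7). This proves statement D.

For a network of hardening Duffing oscillators, $V=\frac12x\cdot Kx+\frac14\sum\beta_jx_j^4$ with $\beta_j>0$, one has $e\cdot v=\sum\beta_je_j^4>0$. The other conditions hold for almost every positive definite $K$ and almost every $d$, and for almost every $K$ no component of $e$ vanishes. Almost every such network, of any size and coupling strength, thus has a stable state in which all the oscillators have their main spectral line at $\omega/3$, for a suitable $\omega$ and weak damping.

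\section{Climate and dynamo models}

Statement B applies to the Pacific model (1), and to any other odd hardening law in its place. If $g(x)/x$ increases without bound, Eq.~(15) shows that $\Omega$ takes every value above $\omega_0$. A stable one-third resonance then exists for every $\omega>3\omega_0$, with no need for $\omega\approx3\omega_0$.

In the dynamo model of Ref.~\cite{ws}, as written in Ref.~\cite{ber}, the force at zero delay is $\omega_0^2x+\beta xf(x)$ with an even quenching factor $f$. This factor need not be monotone. When $\omega_0^2+\beta f(0)>0$ and a periodic force is added, statement A applies without expanding $f$.

The theory also restricts the heights of the spectral lines. The first equality in Eq.~(17) holds for every odd $g$, and also for $n=1$. Since $pz>0$ and $-\sin\varphi<\sin3\varphi<3\sin\varphi$ on $(0,\pi/2)$,
$$
-\frac19<\frac{c_3}{c_1}<\frac13 . \eqno{(20)}
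$$
For a hardening force Eq.~(17) gives $c_3<0$. In the limit considered here, the power of $x$ at $\omega/3$ therefore exceeds its power at $\omega$ by a factor greater than $9$, and greater than $81$ in the hardening case. These bounds contain no model parameters.

\section{Conclusion}

For weakly damped symmetric oscillators, the question of universality raised in Ref.~\cite{ber} has the following answer:

a) every nonlinear restoring force produces a stable one-third resonance;

b) for hardening or softening forces, the one-third resonance needs less forcing than any other subharmonic to sustain a given oscillation;

c) every other order can be removed by a suitable choice of the force, without changing its Duffing truncation.

These results concern the limit $\gamma\to0$ with $F/\gamma$ bounded. An order missing in this limit may still appear under relatively stronger forcing \cite{gbd}, and the forces in statement C are constructed on a finite range of amplitudes. Statement B compares thresholds at the same free oscillation, and hence at different driving frequencies. Noise and delay have not been treated. We have analysed no data, so whether this resonance causes the peaks reported in Ref.~\cite{ber} remains an observational question.

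\begin{thebibliography}{99}
\bibitem{jin} F.-F. Jin, An equatorial ocean recharge paradigm for ENSO. Part I: Conceptual model, J. Atmos. Sci., {\bf 54}, 811-829 (1997).
\bibitem{wl} W.B. White and Z. Liu, Non-linear alignment of El Ni\~no to the 11-yr solar cycle, Geophys. Res. Lett., {\bf 35}, L19607 (2008).
\bibitem{hay} C. Hayashi, Subharmonic oscillations in non-linear systems, Mem. Fac. Eng. Kyoto Univ., {\bf 14}, 206 (1952).
\bibitem{nm} A.H. Nayfeh and D.T. Mook, Nonlinear Oscillations (Wiley, 1979).
\bibitem{ber} A. Bershadskii, Nonlinear problems of complex natural systems: Sun and climate dynamics, arXiv:1201.4679 (2012).
\bibitem{ht} J.K. Hale and P. T\'aboas, Interaction of damping and forcing in a second order equation, Nonlinear Anal., {\bf 2}, 77-84 (1978).
\bibitem{gh} J. Guckenheimer and P. Holmes, Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields (Springer, 1983).
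\bibitem{ch1} M. Cenedese and G. Haller, How do conservative backbone curves perturb into forced responses? A Melnikov function analysis, arXiv:1908.00721 (2019).
\bibitem{ch2} M. Cenedese and G. Haller, Stability of forced-damped response in mechanical systems from a Melnikov analysis, arXiv:2005.00444 (2020).
\bibitem{gbd} G. Gentile, M.V. Bartuccelli and J.H.B. Deane, Bifurcation curves of subharmonic solutions, arXiv:math/0604098 (2006).
\bibitem{cg} L. Corsi and G. Gentile, Melnikov theory to all orders and Puiseux series for subharmonic solutions, arXiv:0807.0314 (2008).
\bibitem{sar} K. Sarkar, A resonance-width criterion for exact harmonic cancellation in damped nonlinear oscillators, arXiv:2609.01508 (2026).
\bibitem{ll} L.D. Landau and E.M. Lifshitz, Mechanics, 3rd ed. (Pergamon, 1976).
\bibitem{kz} V. Kaloshin and J. Zhang, Coexistence of periodic-2 and periodic-3 caustics for nearly circular analytic billiard maps, arXiv:1711.10541 (2017).
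\bibitem{kk} V. Kaloshin and C.E. Koudjinan, Non co-preservation of the $1/2$ \& $1/(2l+1)$-rational caustics along deformations of circles, arXiv:2107.03499 (2021).
\bibitem{tre} D. Treschev, Isonormal potentials in one degree of freedom, arXiv:2608.24624 (2026).
\bibitem{rie} M. Riesz, Sur un th\'eor\`eme de la moyenne et ses applications, Acta Sci. Math. (Szeged), {\bf 1}, 114-126 (1923).
\bibitem{sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed. (American Mathematical Society, 1975).
\bibitem{cor} A.M. Cormack, Representation of a function by its line integrals, with some radiological applications, J. Appl. Phys., {\bf 34}, 2722-2727 (1963).
\bibitem{ws} A.L. Wilmot-Smith, D. Nandy, G. Hornig and P.C.H. Martens, A time delay model for solar and stellar dynamos, ApJ, {\bf 652}, 696-708 (2006).
\end{thebibliography}

\end{document}
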